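\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator\defect{def}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\avg{avg}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\LP{LP}
\DeclareMathOperator\wt{wt}
\DeclareMathOperator\wts{wts}
\newcommand\cH{\mathcal H}
\newcommand\cO{\mathcal O}
\newcommand\ZZ{\mathbb Z}
\newcommand\NN{\mathbb Z_{\geq 0}}
\newcommand\tW{\widetilde W}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\title{Affine Deligne--Lusztig varieties and the double Bruhat graph via intertwiners}
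\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Schremmer used paths in the double Bruhat graph to compute structure constants and class polynomials of the Iwahori--Hecke algebra, and dimensions of affine Deligne--Lusztig varieties. We give a short proof of these theorems. The generating series of the paths are the entries of the base change between the standard basis and the intertwiners. This yields an exact product formula, with no regularity condition on the left factor, of which Schremmer's formula is a single summand.
\end{abstract}

\section{Introduction}
The varieties of Deligne--Lusztig \cite{DL} have an affine counterpart, which Rapoport \cite{Rap} introduced to study Shimura varieties modulo $p$. Let $G$ be a quasi-split reductive group over a non-archimedean local field $F$. Let $\breve F$ be the completed maximal unramified extension, $\sigma$ its Frobenius and $I\subset G(\breve F)$ a $\sigma$-stable Iwahori subgroup. For $b\in G(\breve F)$ and $x$ in the extended affine Weyl group $\tW$, one puts
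\[
X_x(b)=\{gI\in G(\breve F)/I\mid g^{-1}b\sigma(g)\in IxI\}.
\]
One would like to know when this variety is nonempty and what its dimension is. He \cite{He14,He16} turned these into questions on the Iwahori--Hecke algebra $\cH$ of $\tW$. The answers are encoded in the class polynomials $f_{x,\cO}$, the coordinates of the basis element $T_x$ in the $\sigma$-twisted cocenter of $\cH$.

For regular $x$, Schremmer \cite{S2} found closed formulas in terms of the double Bruhat graph of Naito--Watanabe \cite{NW}. We reprove all three of his main theorems. Write $N=\#\Phi^+$, and let $h$ be the largest Coxeter number of a component of the root system $\Phi$. Paths are understood to be increasing for a reflection order.

\begin{theorem}[Cf.\ Theorem~\ref{thm:class}]\label{thm:i1}
Let $x=w\varepsilon^\mu$, with $v^{-1}\mu$ dominant. Let $\cO\subset\tW$ be a $\sigma$-conjugacy class with the same Kottwitz point as $x$. If $\mu$ is sufficiently regular compared to $\langle v^{-1}\mu-\nu(\cO),2\rho\rangle$, then $f_{x,\cO}=\sum_pQ^{\ell(p)}$. The sum is over the paths $p$ from $v$ to $\sigma(wv)$ with $\avg_\sigma(v^{-1}\mu-\wt(p))=\nu(\cO)$.
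\end{theorem}

The central result concerns multiplication in $\cH$.

\begin{theorem}[Cf.\ Theorem~\ref{thm:product}]\label{thm:i2}
Let $x$ be $C$-regular with $C\geq2$, let $z$ be $2\ell(x)$-regular, and let $\ell(x)-\ell(y)<2(C-N)$. Then the coefficient of $T_{yz}$ in $T_xT_z$ is $\sum Q^{\ell(p_1)+\ell(p_2)}$, summed over an explicit set of pairs of paths in the double Bruhat graph.
\end{theorem}

The third theorem applies to every $\sigma$-conjugacy class $[b]$.

\begin{theorem}[Cf.\ Theorem~\ref{thm:adlv}]\label{thm:i3}
Let $x=w\varepsilon^\mu$ be $h$-regular, with $v^{-1}\mu$ dominant. Then $X_x(b)\neq\emptyset$ if and only if some path $p$ from $v$ to $\sigma(wv)$ has $v^{-1}\mu-\wt(p)\equiv\lambda(b)$. For a longest such path,
\[
\dim X_x(b)=\tfrac12\bigl(\ell(x)+\ell(p)-\langle\nu(b),2\rho\rangle-\defect(b)\bigr).
\]
\end{theorem}

The original proof, which is the only one we know, follows the action of the simple affine reflections on paths. It starts from the bijections of \cite[Section~3.3]{NW} and extends them to bounded paths by a padding construction. These give identities between multisets, which feed an induction on the degree in $Q$ that splits $x$ into three factors at each step.

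We use none of this. Sorting paths by their last edge gives a two-term recursion, and right multiplication by an intertwiner $\tau_\alpha$ obeys the same recursion. Hence the path series describe the base change between the $T_w$ and the intertwiners, in both directions (Proposition~\ref{prop:key}). Translations commute with intertwiners up to the action of the Weyl group. So we can compute $T_xT_z$ by changing basis, commuting, and changing back. Each change of basis contributes one of the two paths in Theorem~\ref{thm:i2}.

Theorem~\ref{thm:i2} thus needs only the Bernstein presentation, and its regularity bound improves. The other two theorems follow from Proposition~\ref{prop:key} and one cyclic shift. For them we quote the same results on cocenters and cordial elements as \cite{S2}; none of these involves the double Bruhat graph.

We set up the path series in Section~\ref{sec:dbg}, prove Theorems \ref{thm:i2} and~\ref{thm:i1} in Section~\ref{sec:hecke}, and prove Theorem~\ref{thm:i3} in Section~\ref{sec:adlv}.

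\section{Acknowledgements}
The three theorems are due to Schremmer, and the tools we use have a long history. Computing in a basis of intertwiners goes back to Casselman's proof of Macdonald's formula \cite{Cas}; the algebraic form is in Lusztig \cite{Lus}. The base change to the standard basis was studied by Lascoux--Leclerc--Thibon \cite{LLT}, Nakasuji--Naruse \cite{NN} and Bump--Nakasuji \cite{BN}. Ram--Yip \cite{RY} expand products of intertwiners as sums over folded walks. Proposition~\ref{prop:key} is a version of these computations. Our contribution is to recognize Schremmer's weight multisets in it and to derive his theorems from it.

Lemma~\ref{lem:factor} is familiar from alcove walks \cite{Goe}. The cyclic shift in Lemma~\ref{lem:shift}, and its use to reach cordial elements, are taken from \cite{He14,He21,S2}. Lemma~\ref{lem:base} is known: see \cite{S2}, and Sadhukhan \cite{Sad} for a refinement by Demazure crystals. We give a direct proof.

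\section{Notation}
We use the conventions of \cite{S2}. Thus $\tW=W\ltimes\Lambda$, where $\Lambda=X_\ast(T)_{\Gamma_0}$ may have torsion, and the affine Weyl group is $W\ltimes\ZZ\Phi^\vee$ for a reduced root system $\Phi$. We assume $\Phi\neq\emptyset$. The Frobenius preserves $W$, $\Lambda$ and the set $\Delta$ of simple roots. We write $w_0$ for the longest element of $W$, and use $\Phi^+(\cdot)$ for the indicator function of the positive roots. An element $x=w\varepsilon^\mu$, or the coweight $\mu$, is \emph{$C$-regular} if $|\langle\mu,\alpha\rangle|\geq C$ for all $\alpha\in\Phi$.

For $\alpha\in\Phi$, put $\ell(x,\alpha)=\langle\mu,\alpha\rangle+\Phi^+(\alpha)-\Phi^+(w\alpha)$. This is odd in $\alpha$, and $\ell(x)=\sum_{\alpha\in\Phi^+}|\ell(x,\alpha)|$. If $z=w_z\varepsilon^{\mu_z}$, then $\ell(yz,\alpha)=\ell(y,w_z\alpha)+\ell(z,\alpha)$. Let $\LP(x)$ be the set of $v\in W$ with $\ell(x,v\alpha)\geq0$ for all $\alpha\in\Phi^+$. Summing over $\alpha$ gives
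\begin{equation}\label{eq:length}
\ell(x)=\langle v^{-1}\mu,2\rho\rangle+\ell(wv)-\ell(v)\qquad(v\in\LP(x)).
\end{equation}
We have $1\in\LP(x)$ if $\mu$ is dominant, and $v\in\LP(x)$ if $v^{-1}\mu$ is dominant and $1$-regular. If $x$ is $2$-regular, this $v$ is the only element of $\LP(x)$. For $\xi$ dominant and $C$-regular, and $1\neq g\in W$, we have
\begin{equation}\label{eq:gap}
\langle\xi-g\xi,2\rho\rangle=2\sum_{\beta\in\Phi^+,\ g\beta\in\Phi^-}\langle\xi,\beta\rangle\geq2C.
\end{equation}

Let $\Lambda_\sigma$ be the group of $\sigma$-coinvariants and $\avg_\sigma:\Lambda_\sigma\to\Lambda\otimes\mathbb Q$ the average over a $\sigma$-orbit. We write $\nu$ for dominant Newton points and $\kappa$ for Kottwitz points, which lie in the quotient of $\Lambda_\sigma$ by the image of $\ZZ\Phi^\vee$. Since $\sigma$ permutes the simple coroots, $\avg_\sigma$ is injective on that image. So an element of $\Lambda_\sigma$ is determined by its Kottwitz point and its average.

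\section{Double Bruhat graph}\label{sec:dbg}
A \emph{reflection order} is an enumeration $\beta_1\prec\dots\prec\beta_N$ of $\Phi^+$ of the form $\beta_i=s_{\alpha_1}\cdots s_{\alpha_{i-1}}(\alpha_i)$, for a reduced word $w_0=s_{\alpha_1}\cdots s_{\alpha_N}$. This agrees with the definition by convexity \cite[Proposition~2.13]{Dy}. Put
\[
\pi_n=s_{\beta_{n+1}}\cdots s_{\beta_N}=s_{\alpha_1}\cdots s_{\alpha_n}w_0 .
\]
Then $\pi_0=w_0$ and $\ell(\pi_n)=N-n$. Every element of $W$ equals $\pi_n$ for some order and some $n$. For $n\geq1$, the root $\beta=\beta_n$ and the simple root $\alpha=-w_0\alpha_n$ satisfy
\begin{equation}\label{eq:pi}
\pi_n\alpha=\beta,\qquad \pi_{n-1}=\pi_ns_\alpha=s_\beta\pi_n .
\end{equation}

\begin{definition}[\cite{NW,S1}]
The \emph{double Bruhat graph} has vertex set $W$ and an edge $w\to ws_\beta$ for every $w\in W$ and $\beta\in\Phi^+$. An \emph{increasing path} $p$ from $u$ to $v$, \emph{bounded by $n$}, consists of indices $i_1<\dots<i_e\leq n$ and integers $m_1,\dots,m_e$ such that
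\[
u_1=u,\qquad u_{j+1}=u_js_{\beta_{i_j}},\qquad u_{e+1}=v,\qquad m_j\geq\Phi^+(-u_j\beta_{i_j}).
\]
It has length $\ell(p)=e$ and weight $\wt(p)=\sum_jm_j\beta_{i_j}^\vee$. The multiset of the pairs $(\wt(p),\ell(p))$ is denoted $\wts(u\Rightarrow v\dashrightarrow v\pi_n)$. For $n=N$ we write $\wts(u\Rightarrow v)$.
\end{definition}

Let $A$ be the group ring of $\Lambda$ over $\ZZ[Q]$, with basis $\theta^\mu$. Let $K$ be obtained from $A$ by adjoining the elements
\[
\gamma_\beta=\frac1{1-\theta^{-\beta^\vee}}\quad(\beta\in\Phi),\qquad\text{which satisfy}\quad\gamma_\beta+\gamma_{-\beta}=1 .
\]
Writing $\gamma_\beta=\sum_{m\geq0}\theta^{-m\beta^\vee}$ for $\beta\in\Phi^+$ embeds $K$ in the ring of series supported on finitely many cones $\mu-\NN\Delta^\vee$. We call this the \emph{expansion}. The group $W$ acts on $K$; we always act first and expand afterwards. The automorphism $f\mapsto f^\ast$ given by $\theta^\mu\mapsto\theta^{-w_0\mu}$ can be applied to expansions term by term.

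Let $R\subset K$ be the subring generated by $Q$ and the $\gamma_\beta$. It is stable under $W$ and $\ast$, and
\begin{equation}\label{eq:cone}
\text{the expansion of an element of $R$ has all its exponents in $-\NN\Delta^\vee$.}
\end{equation}

Consider the generating series
\[
P_n(u,v)=D(u\Rightarrow v\dashrightarrow v\pi_n)=\sum_{(\omega,e)\in\wts(u\Rightarrow v\dashrightarrow v\pi_n)}Q^e\theta^{-\omega},
\]
and put $D(u\Rightarrow v)=P_N(u,v)$. The proof of Proposition~\ref{prop:key} will show that $P_n$ depends on the order only through $\pi_n$, as the notation $D$ suggests. We need just one fact about paths.

\begin{lemma}\label{lem:last}
We have $P_0(u,v)=\delta_{u,v}$ and, with $\beta=\beta_n$,
\[
P_n(u,v)=P_{n-1}(u,v)+Q\bigl(\gamma_\beta-\Phi^+(v\beta)\bigr)P_{n-1}(u,vs_\beta).
\]
In particular, $P_n(u,v)\in R$.
\end{lemma}
\begin{proof}
A path bounded by $n$ is either bounded by $n-1$ or ends with the edge $vs_\beta\to v$. The integer on that edge may be any $m\geq\Phi^+(v\beta)$.
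\end{proof}

\section{Iwahori--Hecke algebra}\label{sec:hecke}
The $\ZZ[Q]$-algebra $\cH$ has basis $T_x$ for $x\in\tW$. Its relations are $T_xT_y=T_{xy}$ if $\ell(xy)=\ell(x)+\ell(y)$, and $T_s^2=1+QT_s$ for simple affine reflections $s$. Write
\[
T_xT_z=\sum_y\varphi_{x,z,yz}T_{yz}.
\]
Induction on $\ell(x)$ shows that $\varphi_{x,z,yz}\in\NN[Q]$, and that
\begin{equation}\label{eq:top}
\varphi_{x,z,yz}=\delta_{x,y}\qquad\text{if }\ell(y)\geq\ell(x).
\end{equation}

\subsection{Products via the double Bruhat graph}
\begin{theorem}\label{thm:product}
Let $x=w_x\varepsilon^{\mu_x}$ be arbitrary and let $z=w_z\varepsilon^{\mu_z}$ be $2\ell(x)$-regular. Choose $v_x\in\LP(x)$ and $v_z\in\LP(z)$. Put $\zeta=v_x^{-1}\mu_x$ and $u=w_zv_z$.
\begin{enumerate}[(a)]
\item For every $w\in W$, we have in $K$
\[
\sum_{\mu\in\Lambda}\varphi_{x,z,w\varepsilon^\mu z}\,\theta^\mu
=\sum_{v\in W}v\Bigl(\theta^\zeta\,D(v_x\Rightarrow v\dashrightarrow u)\,D(w_xv_xw_0\Rightarrow wvw_0\dashrightarrow wu)^\ast\Bigr).
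\]
\item Let $y=w_y\varepsilon^{\mu_y}$ and $v_y\in\LP(y)$. Assume one of the following:
\begin{enumerate}[(i)]
\item $x$ is $C$-regular, $C\geq2$ and $\ell(x)-\ell(y)<2(C-N)$;
\item $\LP(x)=\{v_x\}$ and $\ell(y)\geq\ell(x)$.
\end{enumerate}
Then $\varphi_{x,z,yz}=\sum Q^{e_1+e_2}$. The sum is taken, with multiplicities, over all
\begin{align*}
(\omega_1,e_1)&\in\wts(v_x\Rightarrow v_y\dashrightarrow u),\\
(\omega_2,e_2)&\in\wts(w_xv_xw_0\Rightarrow w_yv_yw_0\dashrightarrow w_yu)
\end{align*}
such that $v_y^{-1}\mu_y=\zeta-\omega_1+w_0\omega_2$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Theorem~5.2]{S2}, the formula in (b) is proved when $x$ is $(8N+4)C_1$-regular, $\LP(x)=\{v_x\}$ and $\ell(x)-\ell(y)<C_1$. These assumptions imply (i) if $C_1\geq1$, and (ii) if $0<C_1<1$.
\end{remark}

We recall the Bernstein presentation \cite[Section~3]{Lus}. There is an algebra embedding $A\subset\cH$ with $\theta^\mu=T_{\varepsilon^\mu}$ for dominant $\mu$. The $T_w$ for $w\in W$ are a basis of $\cH$ as a right $A$-module, and\footnote{Torsion in $\Lambda$ does no harm. If $P^\vee$ is the coweight lattice, then $\cH$ embeds in $\cH(W\ltimes P^\vee)\otimes\ZZ[\Lambda/\ZZ\Phi^\vee]$, and the statements can be checked there, one coset of $\ZZ\Phi^\vee$ at a time.}
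\begin{equation}\label{eq:bernstein}
fT_{s_\alpha}-T_{s_\alpha}s_\alpha(f)=Q\gamma_\alpha\bigl(f-s_\alpha(f)\bigr)\qquad(f\in A,\ \alpha\in\Delta).
\end{equation}

\begin{lemma}\label{lem:factor}
If $x=w\varepsilon^\mu$ and $v\in\LP(x)$, then $T_x=T_{wv}\theta^{v^{-1}\mu}T_v^{-1}$.
\end{lemma}
\begin{proof}
For dominant $\eta$ and $c\in W$, formula \eqref{eq:length} gives $T_{c\varepsilon^\eta}=T_c\theta^\eta$. Choose a dominant $\eta$ such that $v^{-1}\mu+\eta$ is dominant too. By \eqref{eq:length}, the product $x\cdot v\varepsilon^\eta=wv\varepsilon^{v^{-1}\mu+\eta}$ is length additive. Hence $T_xT_v\theta^\eta=T_{wv}\theta^{v^{-1}\mu+\eta}$.
\end{proof}

The element $\prod_{\beta\in\Phi}(1-\theta^{\beta^\vee})$ is $W$-invariant, hence central by \eqref{eq:bernstein}. Inverting it gives an algebra $\cH_K\supset\cH$ with right $K$-basis $(T_w)_{w\in W}$, in which \eqref{eq:bernstein} holds for all $f\in K$. The \emph{intertwiner} attached to $\alpha\in\Delta$ is
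\[
\tau_\alpha=T_{s_\alpha}-Q\gamma_\alpha .
\]
Relation \eqref{eq:bernstein} says that $f\tau_\alpha=\tau_\alpha s_\alpha(f)$. From $T_wT_{s_\alpha}=T_{ws_\alpha}+Q\Phi^+(-w\alpha)T_w$ we get
\begin{equation}\label{eq:step}
T_w\tau_\alpha=T_{ws_\alpha}+T_w\,Q\bigl(\gamma_{-\alpha}-\Phi^+(w\alpha)\bigr)\qquad(w\in W).
\end{equation}
This is the identity that we shall match with Lemma~\ref{lem:last}.

For $g\in W$, let $\tau_g$ be the product of the $\tau_\alpha$ along a reduced word of $g$. We recall why the word does not matter. By \eqref{eq:step},
\begin{equation}\label{eq:tau}
f\tau_g=\tau_g\,g^{-1}(f),\qquad \tau_g\in T_g+\sum_{\ell(w)<\ell(g)}T_wR .
\end{equation}
So any choice of words gives a basis of $\cH_K$ over $K$, on either side. For $g'\neq g$, the element $\theta^{2g'\rho^\vee}-\theta^{2g\rho^\vee}$ is not a zero divisor in $K$. It follows that $\tau_gK$ is the set of all $H\in\cH_K$ with $fH=Hg^{-1}(f)$ for all $f\in K$. Therefore $\tau_g\tau_{g'}\in K\tau_{gg'}$, and comparing coefficients of $T_g$ shows that $\tau_g$ is independent of the word.

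Define $\psi_g:\cH_K\to K$ by $H=\sum_g\psi_g(H)\tau_g$. For $f,f'\in K$, we obtain
\begin{equation}\label{eq:psi}
\psi_g(fHf')=f\,\psi_g(H)\,g(f'),\qquad
\psi_g(H)=\psi_{gs_\alpha}(H\tau_\alpha)\ \text{ if }\ell(gs_\alpha)>\ell(g).
\end{equation}

\begin{proposition}\label{prop:key}
For all $u,v,a,g\in W$, we have
\begin{enumerate}[(a)]
\item $\psi_g(T_v^{-1}T_u)=D(v\Rightarrow ug^{-1}\dashrightarrow u)$;
\item $T_a\tau_g=\sum_{c\in W}T_c\;g^{-1}\bigl(D(aw_0\Rightarrow cg^{-1}w_0\dashrightarrow c)^\ast\bigr)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix a reflection order and put $g_n=w_0\pi_n$. After renaming the variables, the two claims read
\[
\psi_{\pi_n}(T_u^{-1}T_{v\pi_n})=P_n(u,v),\qquad
T_{uw_0}\tau_{g_n}=\sum_{v\in W}T_{v\pi_n}\,g_n^{-1}\bigl(P_n(u,v)^\ast\bigr).
\]
We prove both by induction on $n$. Their left hand sides depend only on $\pi_n$, so this also proves independence of the order.

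Let $n=0$. The second claim is trivial. For the first, give the span of $(T_w)_{w\in W}$ the $\ZZ[Q]$-bilinear form for which this basis is orthonormal. Left multiplication by each $T_{s_\alpha}$ is self-adjoint, and $T_{u^{-1}}T_{uw_0}=T_{w_0}$. Using \eqref{eq:tau}, we find
\[
\psi_{w_0}(T_u^{-1}T_{vw_0})=(T_u^{-1}T_{vw_0},T_{w_0})=(T_{vw_0},T_{u^{-1}}^{-1}T_{w_0})=(T_{vw_0},T_{uw_0})=\delta_{u,v}.
\]

Let $n\geq1$, and take $\alpha,\beta$ as in \eqref{eq:pi}. For $w=v\pi_n=vs_\beta\pi_{n-1}$, identity \eqref{eq:step} becomes
\[
T_{v\pi_n}\tau_\alpha=T_{v\pi_{n-1}}+T_{vs_\beta\pi_{n-1}}\,Q\bigl(\gamma_{-\alpha}-\Phi^+(v\beta)\bigr).
\]
Multiply by $T_u^{-1}$ on the left and apply $\psi_{\pi_{n-1}}$. Since $\pi_{n-1}(-\alpha)=\beta$, the rules \eqref{eq:psi} and the induction hypothesis give
\[
\psi_{\pi_n}(T_u^{-1}T_{v\pi_n})=P_{n-1}(u,v)+Q\bigl(\gamma_\beta-\Phi^+(v\beta)\bigr)P_{n-1}(u,vs_\beta).
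\]
This is $P_n(u,v)$ by Lemma~\ref{lem:last}.

For the second claim, note that $\tau_{g_n}=\tau_{g_{n-1}}\tau_\alpha$. So by induction
\[
T_{uw_0}\tau_{g_n}=\sum_{v}T_{v\pi_{n-1}}\tau_\alpha\;g_n^{-1}\bigl(P_{n-1}(u,v)^\ast\bigr).
\]
Apply \eqref{eq:step} to each summand. The coefficient of $T_{v\pi_n}$ is
\[
g_n^{-1}\bigl(P_{n-1}(u,v)^\ast\bigr)+Q\bigl(\gamma_{-\alpha}-\Phi^+(v\beta)\bigr)\,g_n^{-1}\bigl(P_{n-1}(u,vs_\beta)^\ast\bigr).
\]
As $\gamma_{-\alpha}=g_n^{-1}(\gamma_\beta^\ast)$, Lemma~\ref{lem:last} identifies this with $g_n^{-1}(P_n(u,v)^\ast)$.
\end{proof}

\begin{example}
In type $A_2$, part (a) gives $D(1\Rightarrow s_2s_1)=\psi_1(T_{s_2}T_{s_1})=Q^2\gamma_{\alpha_1}\gamma_{\alpha_2}$. For the order $\alpha_1\prec\alpha_1+\alpha_2\prec\alpha_2$, the paths pass through $s_1$ or through $w_0$. They contribute $Q^2\gamma_{\alpha_1}\gamma_{\alpha_1+\alpha_2}$ and $Q^2\gamma_{\alpha_1+\alpha_2}(\gamma_{\alpha_2}-1)$, which have the predicted sum.
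\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
(a) We first remove $z$. Its regularity gives $\ell(z,v_z\alpha)\geq\ell(x)$ for all $\alpha\in\Phi^+$. If $\ell(y)\leq\ell(x)$, then $|\ell(y,\cdot)|\leq\ell(x)$, so $v_z\in\LP(yz)$. For such $y=w\varepsilon^\mu$, Lemma~\ref{lem:factor} yields
\[
T_{yz}=T_{wu}\,\theta^{u^{-1}\mu}\cdot\theta^{v_z^{-1}\mu_z}T_{v_z}^{-1}.
\]
This covers $y=1$ and, by \eqref{eq:top}, every $y$ with $\varphi_{x,z,yz}\neq0$. Cancelling the common right factor, we get
\[
T_xT_u=\sum_{w,\mu}\varphi_{x,z,w\varepsilon^\mu z}\,T_{wu}\,\theta^{u^{-1}\mu}.
\]
On the other hand, put $a=w_xv_x$. Lemma~\ref{lem:factor} and the two parts of Proposition~\ref{prop:key} give
\begin{align*}
T_xT_u&=T_a\theta^\zeta\,T_{v_x}^{-1}T_u\\
&=\sum_gT_a\tau_g\;g^{-1}\bigl(\theta^\zeta D(v_x\Rightarrow ug^{-1}\dashrightarrow u)\bigr)\\
&=\sum_{g,c}T_c\;g^{-1}\Bigl(\theta^\zeta D(v_x\Rightarrow ug^{-1}\dashrightarrow u)\,D(aw_0\Rightarrow cg^{-1}w_0\dashrightarrow c)^\ast\Bigr).
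\end{align*}
Compare the coefficients of $T_{wu}$, apply $u$, and substitute $v=ug^{-1}$.

(b) Assume (i). Apply $v_y^{-1}$ to the formula in (a) for $w=w_y$, expand, and take the coefficient of $\theta^{v_y^{-1}\mu_y}$. The left side gives $\varphi_{x,z,yz}$, and the summand $v=v_y$ gives the asserted sum. Every other summand lies in $\theta^{g\zeta}R$ for some $g\neq1$. By \eqref{eq:cone} and \eqref{eq:gap}, its exponents $\eta$ satisfy $\langle\zeta-\eta,2\rho\rangle\geq2C$. So it does not contribute, because \eqref{eq:length} gives
\begin{equation}\label{eq:close}
\langle\zeta-v_y^{-1}\mu_y,2\rho\rangle\leq\ell(x)-\ell(y)+2N<2C .
\end{equation}

Assume (ii). Put $x'=x\varepsilon^{v_x\xi}$ and $y'=y\varepsilon^{v_y\xi}$ with $\xi$ dominant and very regular, and deepen $z$ likewise. This changes neither the sum over paths nor the difference of lengths, and (i) now holds. By \eqref{eq:top}, the sum equals $\delta_{x',y'}$. Since $\LP(x)=\{v_x\}$, this is $\delta_{x,y}=\varphi_{x,z,yz}$.
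\end{proof}

\begin{remark}
In case (i), the argument works for any $v_y\in W$ with $\langle\zeta-v_y^{-1}\mu_y,2\rho\rangle<2C$. Suppose that $\ell(y)\leq\ell(x)$ and $\ell(x)+\ell(z)-\ell(yz)<2(C-N)$. Then \eqref{eq:length}, applied to $x$, $z$ and $yz$, shows that we may take $v_y=u$. The second path is then bounded by $0$. Hence $\varphi_{x,z,yz}=0$ unless $w_yu=w_xv_x$, and in that case it is $\sum Q^{\ell(p)}$ over the paths from $v_x$ to $u$ of weight $\zeta-u^{-1}\mu_y$. This is the one-path form \cite[Theorem~1.2]{S2}.
\end{remark}

\subsection{Class polynomials}
Write $\equiv$ for congruence modulo the span of the elements $HH'-H'\sigma(H)$ with $H,H'\in\cH$. For a $\sigma$-conjugacy class $\cO\subset\tW$, let $\ell(\cO)$ be the minimal length in $\cO$; it is at least $\langle\nu(\cO),2\rho\rangle$. We use the following results of He--Nie \cite{HN}. All $T_y$ with $y\in\cO$ of minimal length have the same image $T_\cO$ in the quotient, and these images form a basis. The \emph{class polynomials}, defined by $T_x\equiv\sum_\cO f_{x,\cO}T_\cO$, lie in $\NN[Q]$ and vanish if $\ell(x)<\ell(\cO)$.

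\begin{theorem}[{\cite[Theorem~5.10]{S2}}]\label{thm:class}
Let $B>0$ and let $m$ be an even integer with $2m>B+N$. Let $x=w\varepsilon^\mu$ be $mh$-regular with $\LP(x)=\{v\}$. If $\kappa(\cO)=\kappa(x)$ and $\langle v^{-1}\mu-\nu(\cO),2\rho\rangle\leq B$, then
\[
f_{x,\cO}=\sum_{\substack{(\omega,e)\in\wts(v\Rightarrow\sigma(wv))\\ \avg_\sigma(v^{-1}\mu-\omega)=\nu(\cO)}}Q^e .
\]
\end{theorem}

The next lemma serves both for this theorem and in Section~\ref{sec:adlv}.

\begin{lemma}\label{lem:shift}
Let $\xi\in\Lambda$ be $\sigma$-invariant with $\langle\xi,\alpha\rangle=m\geq1$ for all $\alpha\in\Delta$. Let $x=w\varepsilon^\mu$ be $mh$-regular with $\LP(x)=\{v\}$, and put $\zeta=v^{-1}\mu$. Then
\[
T_x\equiv H:=\theta^\xi\,T_v^{-1}T_{\sigma(wv)}\,\theta^{\sigma\zeta-\xi}=\sum_{c\in W,\ \eta}n_{c,\eta}\,T_c\theta^\eta .
\]
Here $n_{c,\eta}\in\NN[Q]$, and only dominant $\eta\in\sigma\zeta+\ZZ\Phi^\vee$ occur, so that $T_c\theta^\eta=T_{c\varepsilon^\eta}$.
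\end{lemma}
\begin{proof}
By Lemma~\ref{lem:factor}, $T_x=(T_{wv}\theta^{\zeta-\xi})(\theta^\xi T_v^{-1})$, and both factors are standard basis elements. Rotating the first factor to the end gives $T_x\equiv H$. It also shows that $H$ has coefficients in $\NN[Q]$ in the standard basis.

Consider the span of the $T_c\theta^\eta$ with $\eta\in\xi+\ZZ\Phi^\vee$ and $|\langle\eta,\beta\rangle|\leq m(h-1)$ for all $\beta\in\Phi$. It contains $\theta^\xi$. It is stable under right multiplication by $T_{s_\alpha}$, since \eqref{eq:bernstein} only produces exponents on the segment from $\eta$ to $s_\alpha\eta$. So it contains $\theta^\xi T_v^{-1}T_{\sigma(wv)}$. Finally, $\langle\sigma\zeta-\xi,\alpha\rangle\geq m(h-1)$ for all $\alpha\in\Delta$, so all exponents of $H$ are dominant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Apply Lemma~\ref{lem:shift} to $\xi=\frac m2\sum_{\beta\in\Phi^+}\beta^\vee$. Call $\eta$ \emph{high} if $\langle\zeta-\eta,2\rho\rangle\leq B+N$. If $\eta$ is dominant and not high, then
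\[
\ell(c\varepsilon^\eta)<\langle\zeta,2\rho\rangle-B\leq\ell(\cO),
\]
so $f_{c\varepsilon^\eta,\cO}=0$. By Proposition~\ref{prop:key}(a) and \eqref{eq:tau},
\[
H\in\theta^{\sigma\zeta}D(v\Rightarrow\sigma(wv))+\sum_{g\neq1}\sum_{c\in W}T_c\,\theta^{\sigma\zeta-\xi+g^{-1}\xi}R .
\]
The double sum has no high exponents, by \eqref{eq:cone}, \eqref{eq:gap} and $2m>B+N$. Hence
\[
f_{x,\cO}=\sum Q^e\,f_{\varepsilon^{\sigma\zeta-\omega},\cO},
\]
summed over those $(\omega,e)\in\wts(v\Rightarrow\sigma(wv))$ for which $\eta=\sigma\zeta-\omega$ is high. These include all pairs in the statement of the theorem.

Such an $\eta$ is dominant and regular, since $\langle\omega,\alpha\rangle\leq\langle\omega,2\rho\rangle\leq B+N<mh$ for $\alpha\in\Delta$. The element $\varepsilon^\eta$ has Newton point $\avg_\sigma(\eta)$ and length $\langle\avg_\sigma(\eta),2\rho\rangle$, so it has minimal length in its class. Thus $f_{\varepsilon^\eta,\cO}$ is $1$ if $\varepsilon^\eta\in\cO$, and $0$ otherwise.

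It remains to see that $\nu(\cO)=\avg_\sigma(\eta)$ implies $\varepsilon^\eta\in\cO$. Choose $c\varepsilon^{\eta'}\in\cO$ whose Newton vector is dominant. This vector is regular, and it is fixed by $\sigma$ and by $c\sigma$, so $c=1$. Now $\eta$ and $\eta'$ have the same average and the same Kottwitz point. They therefore agree in $\Lambda_\sigma$, so $\varepsilon^\eta$ is $\sigma$-conjugate to $\varepsilon^{\eta'}$.
\end{proof}

\section{Affine Deligne--Lusztig varieties}\label{sec:adlv}
We recall two invariants, cf.\ \cite[Section~2]{HV} and \cite[Section~3]{S0}. The element $\lambda(b)\in\Lambda_\sigma$ is the largest one with Kottwitz point $\kappa(b)$ and average $\leq\nu(b)$. Explicitly, let $\kappa(\varepsilon^\eta)=\kappa(b)$ and let $\alpha$ run over representatives of the $\sigma$-orbits in $\Delta$. Then
\begin{equation}\label{eq:lambda}
\avg_\sigma(\eta)-\nu(b)=\sum_\alpha q_\alpha\avg_\sigma(\alpha^\vee)\quad\Longrightarrow\quad\lambda(b)\equiv\eta-\sum_\alpha\lceil q_\alpha\rceil\alpha^\vee .
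\end{equation}
Next, $\conv(\eta)$ is the smallest dominant $\sigma$-invariant rational coweight that is $\geq\avg_\sigma(\eta)$. One has $\conv(\lambda(b))=\nu(b)$.

\begin{theorem}[{\cite[Theorem~6.4]{S2}}]\label{thm:adlv}
Let $x=w\varepsilon^\mu$ be $h$-regular with $\LP(x)=\{v\}$, and let $\kappa(b)=\kappa(x)$. Let $E$ be either of the sets
\begin{align*}
E_1&=\{e\mid(\omega,e)\in\wts(v\Rightarrow\sigma(wv)),\ v^{-1}\mu-\omega\equiv\lambda(b)\text{ in }\Lambda_\sigma\},\\
E_2&=\{e\mid(\omega,e)\in\wts(v\Rightarrow\sigma(wv)),\ \conv(v^{-1}\mu-\omega)=\nu(b)\}.
\end{align*}
Then $X_x(b)$ is nonempty exactly when $E$ is, and then
\[
\dim X_x(b)=\tfrac12\bigl(\ell(x)+\max E-\langle\nu(b),2\rho\rangle-\defect(b)\bigr).
\]
\end{theorem}

If $\kappa(b)\neq\kappa(x)$, then $X_x(b)$ and $E_1$ are both empty. So this implies Theorem~\ref{thm:i3}.

We quote two geometric results. The first is He's relation between dimension and degree.

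\begin{theorem}[{\cite[Theorem~6.1]{He14}, \cite[Theorem~2.19]{He16}}]\label{thm:degree}
Put $f_{y,[b]}=\sum Q^{\ell(\cO)}f_{y,\cO}$, summed over the classes $\cO\subset\tW$ that map to $[b]$. Then $X_y(b)\neq\emptyset$ if and only if $f_{y,[b]}\neq0$, and then
\[
\dim X_y(b)=\tfrac12\bigl(\ell(y)+\deg f_{y,[b]}\bigr)-\langle\nu(b),2\rho\rangle .
\]
\end{theorem}

The second treats dominant translation parts. For $c\in W$, let $\supp(c)\subseteq\Delta$ be its support.

\begin{theorem}[\cite{He21,MV,Vie}]\label{thm:cordial}
Let $G$ be unramified, $y=c\varepsilon^\eta$ with $\eta$ dominant, and $\kappa(b)=\kappa(y)$. Put $J=\bigcup_i\sigma^i(\supp(c))$. Then $X_y(b)\neq\emptyset$ if and only if $\avg_\sigma(\eta)-\nu(b)\in\mathbb Q_{\geq0}J^\vee$, and then
\[
\dim X_y(b)=\tfrac12\bigl(\ell(y)+\ell(c)-\langle\nu(b),2\rho\rangle-\defect(b)\bigr).
\]
\end{theorem}

This combines three statements on the set of classes $[b]$ with $X_y(b)\neq\emptyset$. By \cite[Theorem~4.2]{He21}, $y$ is cordial and the largest class is $[\varepsilon^\eta]$. By \cite[Theorem~1.1]{MV}, see also \cite[Section~4]{He21}, the set is saturated and the dimension formula holds on it. By \cite[Theorem~1.1]{Vie}, it has a smallest class, whose Newton point is the $W_J$-average of $\avg_\sigma(\eta)$.\footnote{That class is basic in the Levi subgroup of a minimal $J'$ for which $y$ is a $(J',u,\sigma)$-alcove element. This means that $u^{-1}y\sigma(u)\in W_{J'}\ltimes\Lambda$ and $\ell(y,\sigma(u)\beta)\geq0$ for $\beta\in\Phi^+\setminus\Phi_{J'}$. The pair $(J,1)$ qualifies, and it is minimal even for singular $\eta$. Indeed, given $(J',u)$, let $\varpi$ be the image under $\sigma(u)$ of a dominant $\sigma$-invariant coweight with stabilizer $W_{J'}$. Then $c\varpi=\sigma^{-1}\varpi$. Each inversion $\beta$ of $c$ has $\ell(y,\beta)>0$, so $\langle\varpi,\beta\rangle\geq0$. These numbers add up to $\langle\varpi-c\varpi,\rho\rangle=0$. So $\varpi$ is fixed by $W_{\supp(c)}$, hence by $\sigma$, hence by $W_J$. Thus $\#W_J\leq\#W_{J'}$.}
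A dominant $\nu(b)$ lies between these two Newton points exactly when the stated condition holds.

The counterpart for paths is elementary.

\begin{lemma}\label{lem:base}
Let $c\in W$ and $S=\supp(c)$.
\begin{enumerate}[(a)]
\item Every $(\omega,e)\in\wts(1\Rightarrow c)$ has $\omega\in\NN S^\vee$ and $e\leq\ell(c)$.
\item For every $\omega\in\NN S^\vee$, we have $(\omega,\ell(c))\in\wts(1\Rightarrow c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:key}(a), $D(1\Rightarrow c)=\psi_1(T_c)$.

(a) The quadratic relation gives $\tau_\alpha^2=1+Q^2\gamma_\alpha\gamma_{-\alpha}$. Multiply out $T_c=\prod(\tau_\alpha+Q\gamma_\alpha)$ along a reduced word. By induction on $\ell(c)$, we get $T_c=\sum_{g\in W_S}f_g\tau_g$, where $f_g$ is a polynomial in $Q$ and the $\gamma_\beta$ with $\beta\in\Phi_S$, of degree at most $\ell(c)-\ell(g)$ in $Q$. Now take $g=1$.

(b) The case $c=1$ is clear. Otherwise write $c=s_\alpha c'$ with $\ell(c')<\ell(c)$, and use induction. If $\alpha\in\supp(c')$, apply $\psi_1$ to $T_c=(T_{s_\alpha}^{-1}+Q)T_{c'}$. This gives
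\[
D(1\Rightarrow c)=D(s_\alpha\Rightarrow c')+Q\,D(1\Rightarrow c'),
\]
and all coefficients are non-negative. If $\alpha\notin\supp(c')$, then $\psi_1(\tau_\alpha T_{c'})=0$ by the proof of (a). So $T_c=(\tau_\alpha+Q\gamma_\alpha)T_{c'}$ gives $D(1\Rightarrow c)=Q\gamma_\alpha D(1\Rightarrow c')$. In both cases the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adlv}]
We may replace $G$ by its adjoint group \cite[Section~2]{GHN}, then by an unramified group with the same pair $(\tW,\sigma)$ \cite[Section~6]{He14}, and then by the adjoint group of the latter. These standard reductions preserve nonemptiness, dimension and defect. By \eqref{eq:lambda} and the definition of $\conv$, they also preserve $E_1$ and $E_2$. So we assume that $G$ is unramified and adjoint. Then $\rho^\vee\in\Lambda$, and Lemma~\ref{lem:shift} applies with $\xi=\rho^\vee$ and $m=1$.

We read that lemma in two ways. First put
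\[
d(y)=2\dim X_y(b)-\ell(y)+\langle\nu(b),2\rho\rangle+\defect(b),
\]
with the value $-\infty$ if $X_y(b)$ is empty. We must show $d(x)=\max E$, where $\max\emptyset=-\infty$. In the cocenter, the lemma gives $f_{x,[b]}=\sum n_{c,\eta}f_{c\varepsilon^\eta,[b]}$. All coefficients are non-negative, so Theorem~\ref{thm:degree} yields
\[
d(x)=\max_{n_{c,\eta}\neq0}\bigl(\deg n_{c,\eta}+d(c\varepsilon^\eta)\bigr).
\]

Second, apply $\psi_1$ to the element $H$ of the lemma. By \eqref{eq:psi} and Proposition~\ref{prop:key}(a),
\[
\theta^{\sigma\zeta}D(v\Rightarrow\sigma(wv))=\sum n_{c,\eta}\,\theta^\eta D(1\Rightarrow c).
\]
Call $\chi\in\Lambda$ \emph{relevant} if $\chi\equiv\lambda(b)$ (when $E=E_1$), or if $\conv(\chi)=\nu(b)$ (when $E=E_2$). The first condition implies the second, and both depend only on the image of $\chi$ in $\Lambda_\sigma$. Let $e(c,\eta)$ be the largest $e$ such that $Q^e\theta^\chi$ occurs in $\theta^\eta D(1\Rightarrow c)$ for a relevant $\chi$, or $-\infty$ if there is none. Again nothing cancels, so
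\[
\max E=\max_{n_{c,\eta}\neq0}\bigl(\deg n_{c,\eta}+e(c,\eta)\bigr).
\]

It remains to show $d(y)=e(c,\eta)$ for each $y=c\varepsilon^\eta$ that occurs. Let $J$ be as in Theorem~\ref{thm:cordial}. Suppose $X_y(b)\neq\emptyset$, so that $d(y)=\ell(c)$ and $\avg_\sigma(\eta)-\nu(b)\in\mathbb Q_{\geq0}J^\vee$. In \eqref{eq:lambda}, represent the orbits in $J$ by roots of $\supp(c)$. We get $\lambda(b)\equiv\eta-\omega$ for some $\omega\in\NN\supp(c)^\vee$, and Lemma~\ref{lem:base} gives $e(c,\eta)=\ell(c)$.

Conversely, suppose $e(c,\eta)\neq-\infty$. By Lemma~\ref{lem:base}(a), we have $\nu(b)=\conv(\eta-\omega)$ for some $\omega\in\NN J^\vee$. As $\eta$ is dominant,
\[
\avg_\sigma(\eta-\omega)\leq\nu(b)\leq\avg_\sigma(\eta).
\]
Hence $\avg_\sigma(\eta)-\nu(b)\in\mathbb Q_{\geq0}J^\vee$, and $X_y(b)\neq\emptyset$ by Theorem~\ref{thm:cordial}.
\end{proof}

\section{Outlook}
Schremmer conjectures that Theorem~\ref{thm:adlv} holds whenever $\LP(x)$ is a singleton \cite[Conjecture~7.1]{S2}. We do not prove this. The product formula of Theorem~\ref{thm:product}(a) and the identity
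\[
\psi_1\bigl(\theta^{v^{-1}\mu}T_v^{-1}T_{\sigma(wv)}\bigr)=\theta^{v^{-1}\mu}D(v\Rightarrow\sigma(wv))
\]
hold for every $x$. In our proof of Theorem~\ref{thm:adlv}, regularity is needed only in Lemma~\ref{lem:shift}, to reach a positive combination of elements with dominant translation part. A replacement for that lemma near the walls would be a natural next step.

\end{document}
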